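\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, mathtools}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}

\newcommand{\pet}{\operatorname{pet}}
\newcommand{\PET}{\operatorname{PET}}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\nef}{\mathrm{nef}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

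\begin{document}

\title[Exact accumulation sets of pseudo-effective thresholds]{On the exact accumulation sets of pseudo-effective thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $k$-th accumulation points of pseudo-effective thresholds of nef and big Cartier divisors on $n$-dimensional log canonical pairs. Suppose that the coefficient set contains $1$ and accumulates at most at $1$. For $2\leq k\leq n$, the positive ones are exactly the $(n-k+1)$-dimensional thresholds which depend on a boundary component of coefficient one. For $k=1$ we give an exact description for every DCC set containing $1$. The set in which Han and Li located these accumulation points is too large in general. For $k\geq2$ it is the exact answer to the same question for divisors which are only nef.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

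A set of invariants which satisfies the ascending chain condition (ACC) may still accumulate from above, and one expects the limits to come from lower dimensions. For log canonical thresholds the answer is an equality. Under suitable assumptions on the coefficients, the accumulation points in dimension $n$ are precisely the thresholds in dimension $n-1$ other than $1$ (see \cite{MP04} for threefolds and \cite[Theorem 1.11]{HMX14} in general). This paper proves an equality of the same nature for pseudo-effective thresholds.

\medskip

For a projective lc pair $(X,\Delta)$ and a nef Cartier divisor $M$, put
\[
\pet(X,\Delta;M)\coloneqq\inf\{t\geq 0\mid K_X+\Delta+tM \text{ is pseudo-effective}\}.
\]
Given $I\subseteq[0,1]$, let $\PET_n(I)$ be the set of these numbers when $\dim X=n$, the coefficients of $\Delta$ are in $I$, and $M$ is nef and big. Let $\PET^{\nef}_n(I)$ be the set of finite values obtained when $M$ is only nef. We write $\Lim^1$ for the set of accumulation points and $\Lim^k$ for its $k$-th iterate.

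\medskip

Fujita studied these numbers, with the opposite sign, under the name of Kodaira energies \cite{Fuj92, Fuj96}. The ACC which he predicted was proved by Di Cerbo \cite{DiC16, DiC17} and by Han and Li \cite{HL17}. Fujita's log spectrum conjecture \cite[(3.7)]{Fuj96} bounds the $k$-th accumulation points by $n-k$ when $(X,\Delta)$ is log smooth, $\Delta$ is reduced and $M$ is ample.

The main structural result on the accumulation points is due to Han and Li \cite[Theorem 1.2]{HL18b}. Let $I_+$ be the set of finite sums of elements of $I$ which lie in $[0,1]$. They show that if $1\in I=I_+$ and $\Lim^1I\subseteq\{1\}$, then
\begin{equation}\label{eq: HL}
\Lim^k\PET_n(I)\subseteq K_{n-k}(I)\qquad (1\leq k\leq n).
\end{equation}
Here $K_d(I)$ is defined by numerically trivial generalized pairs of dimension at most $d$ (see Section \ref{subsec: results}). Liu \cite{Liu18} proved a parallel result for generalized lc thresholds. Using a variant of \eqref{eq: HL}, Li \cite{Li18} obtained the bound $n-k+1$ for ample $M$, and asked whether it holds for nef and big $M$.

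\medskip

The inclusion \eqref{eq: HL} does not say which numbers actually occur. To describe them, let $P_d(I)$ consist of $0$ and of the numbers $c>0$ for which there is a generalized lc pair $(X,B+c\Mm)$ such that
\begin{itemize}
\item $X$ is a $\Qq$-factorial klt Fano variety of Picard number $1$ and of dimension at most $d+1$,
\item the coefficients of $B$ are in $I$, and $\lfloor B\rfloor\neq0$,
\item $\Mm$ is a nef and \emph{big} Cartier divisor on a resolution of $X$, and its push-forward $\Mm_X$ satisfies $K_X+B+c\Mm_X\equiv0$.
\end{itemize}
Equivalently, the positive elements of $P_d(I)$ are the positive thresholds of $(d+1)$-dimensional log smooth pairs $(Y,\Delta)$ which increase strictly whenever the coefficient of a certain component of $\lfloor\Delta\rfloor$ is lowered (Remark \ref{rem: plain}).

\begin{theorem}\label{thm: main}
Let $I\subseteq[0,1]$ be a set with $1\in I$ and $\Lim^1I\subseteq\{1\}$. Then
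\[
\Lim^k\PET_n(I)=P_{n-k}(I)\qquad\text{for all } 2\leq k\leq n.
\]
If $I$ is infinite, this also holds for $k=1$. If $I$ is finite, then $\Lim^1\PET_n(I)$ is obtained from $P_{n-1}(I)$ by removing a set which has no positive accumulation point. Moreover, $\PET_d(I)\subseteq P_d(I)\subseteq\PET_{d+1}(I)$ for all $d\geq1$.
\end{theorem}

Thus, for $k\geq2$, the $k$-th accumulation set depends only on $n-k$. It consists of pseudo-effective thresholds in lower dimension, for nef and big divisors and for the same coefficient set. The next theorem identifies the removed set when $k=1$. It needs no assumption on the accumulation points of $I$.

\begin{theorem}\label{thm: DCC}
Let $I\subseteq[0,1]$ be a set containing $1$ which satisfies the descending chain condition (DCC), and let $\bar I$ be its closure.
\begin{enumerate}
\item The closure of $\PET_n(I)$ is $\PET_n(\bar I)$.
\item A number $c>0$ lies in $\Lim^1\PET_n(I)$ if and only if there is a projective generalized lc pair $(X,B+c\Mm)$ with $1\leq\dim X\leq n$, with the coefficients of $B$ in $\bar I$, with $\Mm$ nef, big and Cartier on a resolution, and with $K_X+B+c\Mm_X\equiv0$, such that
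\begin{enumerate}
\item some coefficient of $B$ lies in $\Lim^1I$, or
\item infinitely many prime divisors over $X$ have generalized log discrepancy less than $1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We then compare with \eqref{eq: HL}. That inclusion is not an equality in general, and for $k\geq2$ the bigness of $M$ is the only reason.

\begin{theorem}\label{thm: comparison}
\leavevmode
\begin{enumerate}
\item Suppose that $1\in I=I_+$ and $\Lim^1I\subseteq\{1\}$. Then
\[
\Lim^k\PET^{\nef}_n(I)=K_{n-k}(I)
\]
for $2\leq k\leq n$, and also for $k=1$ if $I$ is infinite. In particular, $P_d(I)\subseteq K_d(I)$ for all $d$.
\item For every $d\geq1$ there is a set $I=I_+=\{0,\alpha,1\}$ with $P_d(I)\neq K_d(I)$. For this set, \eqref{eq: HL} is strict whenever $n-k=d$.
\end{enumerate}
\end{theorem}

In \cite{HMX14, HL18b} the dimension is lowered by adjunction to a boundary component. This changes the coefficients and may destroy the bigness of $\Mm$. We pass to general fibres instead, which preserves both. Given thresholds $c_i$ decreasing to $c$, we use a bounded complement to trade $(c_i-c)\Mm$ for an effective divisor. Its components can be added to the reduced boundary at a cost which tends to zero, and the ACC forces the new threshold to be exactly $c$. If the reduced boundary was already non-empty, it now has two components. They span a pencil, whose general member has one dimension less.

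The reverse inclusions come from an orbifold cone. Complements have been applied to accumulation points of log canonical thresholds in \cite{HLS19, LMX22}, and cones are used to produce such thresholds in \cite[\S 11]{HMX14}.

\medskip

As an application, we answer Li's question and decide when the bound is attained.

\begin{corollary}\label{cor: bound}
Let $I$ be as in Theorem \ref{thm: main} and let $1\leq k\leq n$. Every element of $\Lim^k\PET_n(I)$ is at most $n-k+1$. This value is attained if and only if $k\geq2$ or $I$ is infinite.
\end{corollary}

Taking $I=\{0,1\}$, we see that ampleness cannot be weakened to nef and big in Fujita's log spectrum conjecture, for any $2\leq k\leq n$.

\medskip

Section \ref{sec: preliminaries} fixes the notation and states the results which we quote. In Section \ref{sec: accumulation points} we first prove Theorems \ref{thm: DCC} and \ref{thm: main}, then Theorem \ref{thm: comparison}, and finally Corollary \ref{cor: bound}.

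\section{Preliminaries}\label{sec: preliminaries}

Varieties are projective over $\Cc$ unless stated otherwise, and $\Nn=\{1,2,\ldots\}$. Every coefficient set $I\subseteq[0,1]$ is assumed to contain $0$ and $1$; adding $0$ changes none of the sets above. The notation $B\in I$ means that all coefficients of $B$ are in $I$. A variety has \emph{rank one} if it is a $\Qq$-factorial klt Fano variety of Picard number $1$. On such a variety, numerical and $\Rr$-linear equivalence agree.

\subsection{Generalized polarized pairs}

We follow \cite{BZ16}. A bold letter $\Mm$ always denotes a \emph{nef Cartier b-divisor} on a normal variety $X$. This is a nef Cartier divisor $M$ on a resolution of $X$, identified with its pullbacks to higher resolutions. It is big, or numerically trivial, if $M$ is. Its trace on a birational model $X'$ is denoted by $\Mm_{X'}$.

A \emph{generalized pair} $(X,B+c\Mm)$ consists of $X$, $\Mm$, an $\Rr$-divisor $B\geq0$ and a number $c\geq0$ such that $K_X+B+c\Mm_X$ is $\Rr$-Cartier. We call it \emph{numerically trivial} if $K_X+B+c\Mm_X\equiv0$. A \emph{log resolution} is a log resolution $\pi\colon Y\to X$ of $(X,B)$ on which $\Mm$ is represented by a nef Cartier divisor $M$. We define $B_Y$ and $\Delta_Y$ by
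\[
K_Y+B_Y+cM=\pi^*(K_X+B+c\Mm_X),\qquad \Delta_Y=\pi_*^{-1}B+\operatorname{Exc}(\pi),
\]
where $\operatorname{Exc}(\pi)$ is the reduced exceptional divisor. The (generalized) log discrepancy of a prime divisor $E\subset Y$ is
\[
a(E)=a(E,B+c\Mm)\coloneqq1-\mult_EB_Y.
\]
The pair is generalized lc (\emph{g-lc}) if all log discrepancies are non-negative, and generalized klt (\emph{g-klt}) if they are all positive. An \emph{lc place} is a divisor with $a(E)=0$. For a g-lc pair, $\Delta_Y-B_Y$ is effective and exceptional.

\medskip

The following standard facts are used throughout.
\begin{itemize}
\item If $\Mm_X$ is $\Qq$-Cartier, then $\pi^*\Mm_X\geq M$ by the negativity lemma. So lowering $c$ does not decrease any log discrepancy.
\item A generalized pair restricts to a general fibre of a contraction. The coefficients of the new boundary are those of the horizontal components of $B$. The properties g-lc and g-klt, and the bigness of $\Mm$, are inherited.
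\item A pseudo-effective $\pi$-exceptional $\Rr$-divisor is effective (Lazarsfeld, see \cite[Corollary 13]{KL09}).
\item If $Y$ is smooth and $M$ is big, then $\pet(Y,\Delta;M)$ is continuous in the coefficients of $\Delta$ (cf. \cite[Lemma 3.1]{HL18b}). Indeed, if $M-\eta D$ is pseudo-effective with $\eta>0$, then lowering the coefficient of $D$ by $\epsilon$ raises the threshold by at most $\epsilon/\eta$.
\end{itemize}

\subsection{Flexible pairs and adjunction}

We give a name to condition (b) of Theorem \ref{thm: DCC}.

\begin{definition}
A g-lc pair is \emph{flexible} if infinitely many prime divisors over it have log discrepancy less than $1$.
\end{definition}

\begin{lemma}\label{lem: flexible}
Let $Y$ be a log resolution of a g-lc pair $(X,B+c\Mm)$. The pair is flexible if and only if some component $S$ of $B_Y$ with coefficient $1$ meets another component $D$ with positive coefficient. In this case, for each $r\in\Nn$ there is a divisor $E_r$, exceptional over $Y$, with $a(E_r)<1$ and $\mult_{E_r}S=r$.
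\end{lemma}
\begin{proof}
Given $S$ and $D$, let $E_r$ be the monomial divisor with weights $(r,1)$ along a component of $S\cap D$. Then $a(E_r)=a(D)<1$.

Suppose that there are no such $S$ and $D$. If the centre of $E$ meets a component $S\neq E$ of coefficient $1$, then $a(E)$ is at least the log discrepancy of $E$ for $(Y,S)$, which is at least $1$. Away from the components of coefficient $1$, $(Y,B_Y)$ is sub-klt. There it has only finitely many divisors with $a(E)<1$, by \cite[Proposition 2.36]{KM98}.
\end{proof}

\begin{lemma}\label{lem: not flexible}
Let $(X,B+c\Mm)$ be a g-lc pair of dimension $n\geq2$ which is not flexible, with $c>0$. Let $S$ be a component of $\lfloor B\rfloor$, and assume that $S$ and $\Mm_X$ are $\Qq$-Cartier.
\begin{enumerate}
\item $S$ is disjoint from $\Supp(B-S)$.
\item Suppose that the pair is numerically trivial and that $S$ and $\Mm_X$ are ample. Then $B=S$. If $-(K_X+S)\equiv\lambda D$, where $\lambda>0$ and $D$ is an integral $\Qq$-Cartier divisor, then $\lambda=u/v$ with $u,v\in\Nn$ and $u\leq q(n)$. Here $q(n)$ depends only on $n$.
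\end{enumerate}
\end{lemma}
\begin{proof}
The ordinary pair $(X,B)$ is lc and is not flexible either. By Lemma \ref{lem: flexible}, the pullback of $K_X+B$ to a log resolution restricts on the strict transform $S_Y$ of $S$ to $K_{S_Y}+\Xi$ with $\Xi\leq0$. The push-forward of $\Xi$ to the normalization $S^\nu$ is the different, which is effective. So the different is zero and $S^\nu$ has canonical singularities.

By the formula for the coefficients of the different \cite[Chapter 16]{Fli92}, $X$ is smooth at each codimension one point of $S$, and $B-S$ passes through no such point. As $S$ is $\Qq$-Cartier, (1) follows.

In (2), $S$ meets every divisor, so $B=S$. Hence $S^\nu$ is a canonical Fano variety of dimension $n-1$. These varieties form a bounded family by \cite[Theorem 1.1]{Bir21}. So there is a very ample divisor $H$ on $S^\nu$ with $-K_{S^\nu}\cdot H^{n-2}\leq q(n)$. The intersection $C$ of $n-2$ general members of $|H|$ maps into the smooth locus of $X$. Thus $u=-(K_X+S)\cdot C$ and $v=D\cdot C$ are integers.
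\end{proof}

\subsection{MMP and crepant models}

\begin{lemma}[{\cite[Lemmas 4.4--4.6]{BZ16}, see also \cite[\S 2.3]{HL18b}}]\label{lem: MMP}
Let $(X,B+c\Mm)$ be a g-lc pair.
\begin{enumerate}
\item If $X$ is $\Qq$-factorial klt and $K_X+B+c\Mm_X$ is not pseudo-effective, then some $(K_X+B+c\Mm_X)$-MMP ends with a Mori fibre space $X'\to Z$. The variety $X'$ is $\Qq$-factorial klt, and the induced pair is g-lc.
\item There is a birational morphism $W\to X$ from a $\Qq$-factorial klt variety, all of whose exceptional divisors are lc places. Any given lc place $E$ can be required to be a divisor on $W$.
\item If in (2) $X$ is $\Qq$-factorial klt and $E$ is exceptional over $X$, we can arrange that $E$ is the only exceptional divisor and that $-E$ is ample over $X$.
\end{enumerate}
\end{lemma}

\subsection{Results from the literature}\label{subsec: results}

\begin{theorem}[{ACC and global ACC, \cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm: ACC}
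Fix $n$ and a DCC set $\Lambda\subseteq\Rr_{\geq0}$. Consider the g-lc pairs $(X,B+c\Mm)$ with $\dim X\leq n$, $B\in\Lambda$ and $c\in\Lambda$.
\begin{enumerate}
\item The generalized lc thresholds, with respect to these pairs, of $\Qq$-Cartier prime divisors and of nef Cartier b-divisors with $\Qq$-Cartier trace form an ACC set.
\item If the pair is numerically trivial and $\Mm\not\equiv0$, then $c$ and the coefficients of $B$ lie in a finite set depending only on $n$ and $\Lambda$.
\end{enumerate}
\end{theorem}

An \emph{$\Rr$-complement} of $(X,B+\mu\Mm)$ is a numerically trivial g-lc pair $(X,B'+\mu'\Mm)$ with $B'\geq B$ and $\mu'\geq\mu$. The next theorem is due to Chen, and builds on \cite{Bir19, HLS19}.

\begin{theorem}[{\cite[Theorem 1.3]{Che20}}]\label{thm: complements}
Fix $n$ and a DCC set $\Lambda\subseteq[0,1]$. There is a finite set $\Gamma\subseteq[0,1]$ with the following property. Let $(X,B+\mu\Mm)$ be an $n$-dimensional g-lc pair with $X$ of Fano type, $B\in\Lambda$ and $\mu\in\Lambda$. If it has an $\Rr$-complement, then it has an $\Rr$-complement $(X,B'+\mu'\Mm)$ such that $B'\in\Gamma$ and $\mu'\Mm$ is a linear combination of nef Cartier b-divisors with coefficients in $\Gamma$.
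\end{theorem}

Chen's statement gives an $\Rr$-complement which is a convex combination of $r$-complements, with $r$ fixed and with weights in a fixed finite set. The form above is an immediate consequence.

\begin{theorem}[{\cite[Theorem 2.2]{Fuj89}}]\label{thm: Fujita}
Let $M$ be a nef and big Cartier divisor on a smooth variety $Y$ of dimension $n$. If $H^0(Y,K_Y+jM)=0$ for $1\leq j\leq n$, then there is a birational morphism $g\colon Y\to\Pp^n$ with $\Oo_Y(M)=g^*\Oo(1)$.
\end{theorem}

Finally, we recall the sets of Han and Li. For $d\geq1$, a number $c\geq0$ lies in $N_d(I)$ if there is a numerically trivial g-lc pair $(V,B+c\Mm)$ of dimension at most $d$, with $\Mm_V$ $\Qq$-Cartier, whose boundary coefficients have the form
\begin{equation}\label{eq: coefficients}
\frac{m-1+f+lc}{m},\qquad m\in\Nn,\quad f\in I_+,\quad l\in\Zz_{\geq0}.
\end{equation}
If $\Mm\equiv0$, at least one $l$ is required to be positive. The set $K_d(I)$ is defined by asking in addition that the pair be g-klt and that $\rho(V)=1$. One puts $N_0(I)=K_0(I)=\{\frac{1-f}{m}\mid f\in I_+,\ m\in\Nn\}$. This set equals $P_0(I)$ and is contained in every $K_d(I)$. The next result is used only for Theorem \ref{thm: comparison}(1).

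\begin{theorem}[{\cite[Lemma 3.3 and Corollary 3.7]{HL18b}}]\label{thm: HL}
If $I=I_+$ and $\Lim^1I\subseteq\{1\}$, then $N_d(I)=K_d(I)$ and $\Lim^1K_{d+1}(I)\subseteq K_d(I)$ for all $d\geq0$.
\end{theorem}

\section{Accumulation sets of pseudo-effective thresholds}\label{sec: accumulation points}

\subsection{Thresholds and numerically trivial pairs}

\begin{definition}
Let $c>0$. An \emph{$(I,c)$-pair} is a numerically trivial g-lc pair $(X,B+c\Mm)$ with $\dim X\geq1$, $B\in I$ and $\Mm\not\equiv0$. It is \emph{big} if $\Mm$ is big, and it has \emph{rank one} if $X$ has rank one.
\end{definition}

The next lemma follows a known argument (cf. \cite[Proposition 8.7]{DHP13}, \cite[Lemma 3.1]{Gon15} and \cite{HL18a}).

\begin{lemma}\label{lem: MFS}
Let $(Y,\Delta)$ be a log smooth lc pair, let $M$ be a nef Cartier divisor on $Y$, and let $c>0$. Either put $T=M$, or assume that $M$ is big and let $T$ be a component of $\lfloor\Delta\rfloor$. Suppose that $K_Y+\Delta+cM-\epsilon T$ is pseudo-effective for $\epsilon=0$ and for no $\epsilon>0$.

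Then there are a birational contraction $Y\dashrightarrow X'$ to a $\Qq$-factorial klt variety and a Mori fibre space $X'\to Z$ such that $(X',\Delta_{X'}+c\Mm)$ is g-lc and numerically trivial over $Z$, and $T_{X'}$ is ample over $Z$. Here $\Mm$ is defined by $M$, and subscripts denote push-forwards.
\end{lemma}
\begin{proof}
Put $D(\epsilon)=K_Y+\Delta+cM-\epsilon T$. For small $\epsilon\geq0$ it is the log canonical divisor of a g-lc pair. Take small $\epsilon_j>0$ decreasing to $0$, and run a $D(\epsilon_j)$-MMP which ends with a Mori fibre space $X_j\to Z_j$. The divisor $D(0)_{X_j}$ is pseudo-effective, hence nef over $Z_j$. So $T_{X_j}$ is ample over $Z_j$, and $D(\eta_j)_{X_j}$ is numerically trivial over $Z_j$ for some $\eta_j\in[0,\epsilon_j)$.

The pair on $X_j$ with parameter $\epsilon_j$ is g-lc. By Theorem \ref{thm: ACC}(1), for $j\gg0$ the pair with parameter $0$ is g-lc, and hence so is the pair with parameter $\eta_j$. The numbers $c-\eta_j$ and $1-\eta_j$ form a DCC set. Theorem \ref{thm: ACC}(2), applied to general fibres, gives $\eta_j=0$ for $j\gg0$.
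\end{proof}

\begin{lemma}\label{lem: basic}
Let $c>0$.
\begin{enumerate}
\item Let $Y$ be a log resolution of an $(I,c)$-pair $(X,B+c\Mm)$. Then $\pet(Y,\Delta_Y;M)=c$. If $D$ is the strict transform of a component of $B$, then $\pet(Y,\Delta_Y-\epsilon D;M)>c$ for $\epsilon>0$.
\item We have $c\in\PET_n(I)$ (resp. $c\in\PET_n^{\nef}(I)$) if and only if there is a big $(I,c)$-pair (resp. an $(I,c)$-pair) of dimension at most $n$.
\item If there is a big $(I,c)$-pair of dimension $n$, then there is one of rank one and of dimension at most $n$. If the given pair is not g-klt, then $c\in P_{n-1}(I)$.
\item If $I$ is DCC, then $\PET_n(I)$ is ACC.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The divisor $K_Y+\Delta_Y+cM\equiv\Delta_Y-B_Y$ is pseudo-effective. Let $H$ be ample on $X$ and put $\gamma=(\pi^*H)^{\dim X-1}$. This class is non-negative on pseudo-effective divisors and vanishes on $\Delta_Y-B_Y$. It is positive on $D$. It is also positive on $M$, because $M$ is nef and $M\not\equiv0$. Both claims follow.

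(2) Passing to a log resolution, with coefficient $1$ on the exceptional divisors, does not change the threshold of an lc pair. Now apply Lemma \ref{lem: MFS} with $T=M$ and take a general fibre. The converse follows from (1), since taking the product with a polarized elliptic curve does not change the threshold.

(3) By Lemma \ref{lem: MMP}(2), we may assume that $X$ is $\Qq$-factorial klt, and that $\lfloor B\rfloor$ has a component $S$ if the pair is not g-klt. In that case run an MMP for $K_X+B-S+c\Mm_X\equiv-S$. Otherwise run one for $K_X+B\equiv-c\Mm_X$. The MMP is crepant for the given pair. It ends with a Mori fibre space, on which $S$, if present, is a relatively ample divisor. If the base is a point, we are done. If not, pass to a general fibre and use induction on the dimension.

(4) This follows from (2) and Theorem \ref{thm: ACC}(2); see also \cite{HL17}.
\end{proof}

\begin{remark}\label{rem: plain}
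A number $c>0$ lies in $P_d(I)$ if and only if there are a log smooth pair $(Y,\Delta)$ of dimension $d+1$ with $\Delta\in I$, a nef and big Cartier divisor $M$, and a component $S$ of $\lfloor\Delta\rfloor$ such that
\[
c=\pet(Y,\Delta;M)<\pet(Y,\Delta-\epsilon S;M)\qquad\text{for all }0<\epsilon\leq1.
\]
The condition is necessary by Lemma \ref{lem: basic}(1), after taking products with elliptic curves. It is sufficient by Lemma \ref{lem: MFS} with $T=S$ and Lemma \ref{lem: basic}(3).
\end{remark}

\begin{lemma}\label{lem: top}
If $c\in\PET_n(I)$ and $c>n$, then $c=n+1-f$ for some $f\in I_+$.
\end{lemma}
\begin{proof}
Write $c=\pet(Y,\Delta;M)$ with $(Y,\Delta)$ log smooth. Since $K_Y+nM$ is not pseudo-effective, Theorem \ref{thm: Fujita} gives $g\colon Y\to\Pp^n$. Put $f=\deg g_*\Delta$, and choose $0\leq\Theta\leq g_*\Delta$ of degree $\min\{f,1\}$. All multiplicities of $\Theta$ are at most $1$, so $(\Pp^n,\Theta)$ is canonical and $K_Y+\Delta\geq g^*(K_{\Pp^n}+\Theta)$. Hence $n+1-f\leq c\leq n+1-\min\{f,1\}$. As $c>n$, we get $f<1$ and $c=n+1-f$.
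\end{proof}

\subsection{A cone construction}

The following construction removes the denominators $m$ and the terms $lc$ from \eqref{eq: coefficients}, at the price of one dimension.

\begin{proposition}\label{prop: cone}
Let $c>0$, and let $(V,B_V+c\Mm)$ be a numerically trivial g-lc pair with $V$ of rank one. Suppose that for each prime divisor $Q\subset V$ we are given an expression
\[
\mult_QB_V=\frac{m_Q-1+f_Q+l_Qc}{m_Q},\qquad m_Q\in\Nn,\quad f_Q\in I,\quad l_Q\in\Zz_{\geq0},
\]
with $(m_Q,f_Q,l_Q)=(1,0,0)$ for almost all $Q$. Suppose that
\[
L\coloneqq\Mm_V+\sum_Q\frac{l_Q}{m_Q}Q
\]
is ample. Then there are an $(I,c)$-pair $(X,B+c\bN)$ of dimension $\dim V+1$, an ample $\Qq$-Cartier component $S$ of $\lfloor B\rfloor$, and $p\in\Nn$ such that $\bN_X\sim pS$. Moreover:
\begin{enumerate}
\item if $\Mm$ is big, then $\bN$ is big;
\item if the pair on $V$ is g-klt, then $S$ is the only lc place;
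\item if the pair on $V$ is not g-klt, then $(X,B+c\bN)$ is flexible.
\end{enumerate}
\end{proposition}
\begin{proof}
Step 1. We pass to a finite cover on which $L=pH$, where $p\in\Nn$ and the coefficient $h_Q$ of $H$ along each $Q$ has denominator exactly $m_Q$.

\medskip

Let $A$ be the sum of $\sum_{m_Q>1}\frac{1}{m_Q}Q$ and an ample Cartier divisor. There are coprime $a,p\in\Nn$ with $T\coloneqq pA-aL\equiv0$. Then $rT=\ddiv(g)$ for some $r\in\Nn$ and $g\in\Cc(V)$. Choose integers $u,v$ with $ua+vp=1$, and put $H=uA+vL$. We have
\begin{equation}\label{eq: H}
aH=A-vT,\qquad pH=L+uT.
\end{equation}
The coefficients of $A$, $L$, $T$ and $H$ along $Q$ lie in $\frac1{m_Q}\Zz$.

Let $V'\to V$ be the normalization of $V$ in $\Cc(V)(g^{1/r})$. The ramification index $e_Q$ over $Q$ is the denominator of $\mult_QT$, so it divides $m_Q$. Along a divisor over $Q$, the crepant pullback of our pair has coefficient
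\[
1-\frac{e_Q(1-f_Q-l_Qc)}{m_Q}.
\]
This has the given form, with $m_Q$ replaced by $m'_Q=m_Q/e_Q$. The divisor $L$ attached to the new data is the pullback of $L$. The new pair is g-lc, and it is g-klt exactly when the old one is (cf. \cite[Proposition 5.20]{KM98}).

The pullback of $T$ is principal. Over $Q$, the pullback of $A$ has coefficients in $\frac1{m'_Q}+\Zz$, and that of $H$ has coefficients in $\frac1{m'_Q}\Zz$. By \eqref{eq: H}, the latter have denominator exactly $m'_Q$.

Replace $V$ by $V'$, and add a principal divisor to $\Mm$ so that $L=pH$. From now on we do not need $V$ to have rank one. We use only that $H$ is an ample $\Qq$-Cartier divisor and that $K_V+B_V+c\Mm_V\sim_\Rr0$.

\medskip

\noindent Step 2. We define $X$ and $\bN$.

\medskip

Let $w$ be the coordinate on $\Pp^1$. Put
\[
R=\bigoplus_{j\geq0}H^0(V,\lfloor jH\rfloor)\,w^j,\qquad X=\operatorname{Proj}R[x],\quad\deg x=1.
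\]
This is the projective closure of Demazure's cone \cite{Dem88}. It is a normal variety birational to $V\times\Pp^1$, and its prime divisors are the following:
\begin{itemize}
\item the ample $\Qq$-Cartier divisor $S=\{x=0\}$, which corresponds to $V\times\{\infty\}$;
\item the transforms of the prime divisors of $V\times(\Pp^1\setminus\{0,\infty\})$ which dominate $V$;
\item for each $Q$, a divisor $D_Q$ with
\[
\ord_{D_Q}\Big(\sum_j g_jw^j\Big)=\min_j\ m_Q(\ord_Qg_j+jh_Q),\qquad g_j\in\Cc(V).
\]
\end{itemize}

Denote the pullback of $\Mm$ to $V\times\Pp^1$ again by $\Mm$. On a sufficiently high resolution $Y$ of $V\times\Pp^1$, we can write $\ddiv(w^p)-M=E^+-E^-$, where $E^+$ and $E^-$ are effective and have disjoint supports. Put
\[
N=M+E^+=\ddiv(w^p)+E^-.
\]
No curve lies in both $E^+$ and $E^-$, so $N$ is nef. Let $\bN$ be the b-divisor which it defines. For every divisor $E$ over $Y$,
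\begin{equation}\label{eq: max}
\mult_E\bN=\max\{\mult_E\Mm,\ p\ord_Ew\}.
\end{equation}
The divisor $N$ has degree $p$ on a general fibre of $Y\to V$. If $\Mm$ is big on $V$ and $e=\dim V$, then $N^{e+1}\geq N\cdot M^e>0$. This gives (1).

\medskip

\noindent Step 3. We define $B$ and compute the log discrepancies.

\medskip

Consider the g-lc pair on $V\times\Pp^1$ with boundary $B_V\times\Pp^1+V\times\{0,\infty\}$ and nef part $c\Mm$. Its log canonical divisor is $\Rr$-linearly trivial. Let $a_0(E)$ be its log discrepancies, and put
\[
a(E)=a_0(E)+c\mult_E(\bN-\Mm)\geq a_0(E)\geq0,\qquad B=\sum_{E\subset X}(1-a(E))E.
\]
Then $K_X+B+c\bN_X\sim_\Rr0$, and the $a(E)$ are the log discrepancies of $(X,B+c\bN)$.

We have $a(S)=0$, and $a(E)=1$ for the divisors of the second kind. The divisor $D_Q$ is monomial, with primitive weight vector $(m_Q,m_Qh_Q)$. Hence
\[
a_0(D_Q)=m_Q(1-\mult_QB_V)=1-f_Q-l_Qc.
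\]
Since $pH=L$, we also have
\[
p\ord_{D_Q}w=m_Q\mult_QL=\mult_{D_Q}\Mm+l_Q.
\]
By \eqref{eq: max}, $a(D_Q)=1-f_Q$. Therefore $B=S+\sum f_QD_Q\in I$. The same computation gives $\bN_X=\ddiv(w^p)+pS$.

If the pair on $V$ is g-klt, then $a_0$ vanishes only on $S$ and on $V\times\{0\}$, and $a(V\times\{0\})=cp>0$. This gives (2). Finally, let $E$ be an lc place of the pair on $V$. The monomial divisor with weights $(1,j)$ along $E$ and $\{w=\infty\}$ has $a_0=0$. For $j\gg0$, $\bN$ and $\Mm$ agree along it by \eqref{eq: max}. So there are infinitely many lc places, which gives (3).
\end{proof}

\subsection{An exact description of $k$-th accumulation points}

We begin with the step which lowers the dimension without losing bigness.

\begin{lemma}\label{lem: pencil}
Let $(X,B+c\Mm)$ be a big $(I,c)$-pair of rank one and of dimension $n$. If $\lfloor B\rfloor$ has two distinct components $S_1,S_2$, then $n\geq2$ and $c\in P_{n-2}(I)$.
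\end{lemma}
\begin{proof}
Taking degrees excludes $n=1$. Choose $a_1,a_2\in\Nn$ such that $a_1S_1$ and $a_2S_2$ are Cartier and $a_1S_1-a_2S_2=\ddiv(u)$. Let $W$ be the normalization of the graph of $u\colon X\dashrightarrow\Pp^1$. As $\rho(X)=1$ and $n\geq2$, the map $u$ is not a morphism. As $X$ is $\Qq$-factorial, $W\to X$ therefore has an exceptional divisor.

Let $E$ be any exceptional divisor. The fibres of $W\to X$ have dimension at most one. So the centre $C$ of $E$ has codimension two, and $E\to C\times\Pp^1$ is finite and surjective. In particular, $E$ is horizontal over $\Pp^1$.

We claim that $E$ is an lc place. Work near the generic point of $C$, which lies in $S_1\cap S_2$. Write $u=g_1/g_2$, where $g_j$ is an equation of $a_jS_j$. Choose regular functions $y_1,\ldots,y_{n-2}$ which induce a transcendence basis of $\Cc(C)$, and put
\[
\omega=\frac{dg_1}{g_1}\wedge\frac{dg_2}{g_2}\wedge dy_1\wedge\cdots\wedge dy_{n-2}
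=\frac{du}{u}\wedge\frac{dg_2}{g_2}\wedge dy_1\wedge\cdots\wedge dy_{n-2}.
\]
By the first expression, $D=\ddiv(\omega)+S_1+S_2$ is effective. By the second, $\omega$ has a pole of order exactly one along $E$, because $g_2$ vanishes on $E$ while $u,y_1,\ldots,y_{n-2}$ are algebraically independent on $E$. Hence the log discrepancy of $E$ for $(X,S_1+S_2)$ is $-\mult_ED\leq0$. It is at least $a(E,B+c\Mm)\geq0$, which proves the claim.

So the crepant pullback of our pair to $W$ is a big $(I,c)$-pair with a horizontal component of coefficient $1$. Restrict it to a general fibre of the Stein factorization of $W\to\Pp^1$, and apply Lemma \ref{lem: basic}(3).
\end{proof}

\begin{proposition}\label{prop: limit}
Let $I$ be a DCC set, and let $\{c_i\}_{i\in\Nn}$ decrease strictly to $c>0$. Suppose that $(X_i,B_i+c_i\Mm_i)$ is a big $(I,c_i)$-pair of rank one and of dimension $n$ for each $i$.
\begin{enumerate}
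\item There is a big $(\bar I,c)$-pair of dimension at most $n$ which has a boundary coefficient in $\{1\}\cup\Lim^1I$.
\item If $\Lim^1I\subseteq\{1\}$ and $\lfloor B_i\rfloor\neq0$ for all $i$, then $n\geq2$ and $c\in P_{n-2}(I)$.
\item There is a big $(\bar I,c)$-pair of dimension at most $n$ which is flexible or has a boundary coefficient in $\Lim^1I$.
\end{enumerate}
\end{proposition}
\begin{proof}
We take $i\gg0$ and omit the index from everything except $c_i$. The set $\Gamma$ and the number $\delta$ below do not depend on $i$.

\medskip

\noindent Step 1. We find a finite set $\Gamma$ and a divisor $G\geq0$ such that
\begin{equation}\label{eq: G}
G\equiv(c_i-c)\Mm_X,\qquad B+G\in\Gamma,\qquad (X,B+G+c\Mm)\text{ is g-lc}.
\end{equation}

The pair $(X,B+c\Mm)$ is g-lc, and $(X,B+c_i\Mm)$ is an $\Rr$-complement of it. Write $c\Mm=\frac{c}{\lceil c\rceil}(\lceil c\rceil\Mm)$ and apply Theorem \ref{thm: complements} with $\Lambda=I\cup\{c/\lceil c\rceil\}$. We get a finite set $\Gamma$ and an $\Rr$-complement $(X,B+G+c'\Mm)$ as in that theorem. Since $G\equiv(c_i-c')\Mm_X$ is effective, $c\leq c'\leq c_i$. It remains to see that $c'$ lies in a finite set independent of $i$, for then $c'=c$ when $i\gg0$.

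Take a resolution $U\to X$ on which $\Mm$ and the b-divisors in the decomposition of $c'\Mm$ are represented by nef Cartier divisors. A general complete intersection curve of $X$ lifts to a curve $C_0\subset U$ with $-K_U\cdot C_0\geq c'\Mm_U\cdot C_0>0$. By the Miyaoka--Mori bend and break theorem \cite[Theorem II.5.8]{Kol96}, a general point of $C_0$ lies on a rational curve $C$ with
\[
\Mm_U\cdot C\leq2n\,\frac{\Mm_U\cdot C_0}{-K_U\cdot C_0}\leq\frac{2n}{c'}.
\]
As $\Mm$ is big, $\Mm_U\cdot C$ is a positive integer, and it is at most $2n/c$. The number $c'\Mm_U\cdot C\leq2n$ is a sum of elements of $\Gamma$. So $c'$ has only finitely many possible values.

\medskip

\noindent Step 2. We construct a log smooth pair $(Y,\Delta)$ with $\Delta\in\bar I$ and $\pet(Y,\Delta;M)=c$.

\medskip

Since $\Gamma$ is finite, there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq: delta}
b\in I,\quad b'\in\Gamma,\quad 0<b'-b<\delta\quad\Longrightarrow\quad b'\in\Lim^1I.
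\end{equation}
Let $\Theta$ be obtained from $B+G$ by raising to $1$ the coefficient of each prime divisor $D$ with $\mult_DG\geq\delta$. By \eqref{eq: delta}, every component of $G$ has its coefficient in $\Theta$ in $\{1\}\cup\Lim^1I$. Thus
\[
\Theta\in\bar I,\qquad B+G\leq\Theta\leq B+\delta^{-1}G.
\]
Let $\pi\colon Y\to X$ be a log resolution of $(X,B+G+c\Mm)$, and put $\Delta=\pi_*^{-1}\Theta+\operatorname{Exc}(\pi)$. Let $B_Y$ and $B'_Y$ be the crepant boundaries on $Y$ of $(X,B+c_i\Mm)$ and $(X,B+G+c\Mm)$. Both pairs are g-lc and numerically trivial. So we have effective divisors
\begin{equation}\label{eq: R}
\begin{split}
R&\coloneqq\Delta-B_Y\equiv K_Y+\Delta+c_iM,\\
R'&\coloneqq\Delta-B'_Y\equiv K_Y+\Delta+cM.
\end{split}
\end{equation}
In particular $\tau\coloneqq\pet(Y,\Delta;M)\leq c$. On the other hand, pushing forward to $X$ shows that
\[
K_X+B+\delta^{-1}G+\tau\Mm_X\equiv\big(\tau-c_i+\delta^{-1}(c_i-c)\big)\Mm_X
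\]
is pseudo-effective. Hence
\[
c_i-\delta^{-1}(c_i-c)\leq\tau\leq c.
\]
The left side tends to $c$, and $\tau$ lies in the ACC set $\PET_n(\bar I)$. So $\tau=c$ for $i\gg0$.

\medskip

\noindent Step 3. We prove (1).

\medskip

Lemma \ref{lem: MFS} with $T=M$ gives $Y\dashrightarrow X'\to Z$. The restriction of $(X',\Delta_{X'}+c\Mm)$ to a general fibre $F$ is a big $(\bar I,c)$-pair. By \eqref{eq: R}, $R_{X'}$ is numerically equivalent over $Z$ to the relatively ample divisor $(c_i-c)\Mm_{X'}$. So some component $E$ of $R$ is a divisor on $X'$ which dominates $Z$. Every component of $R$ is exceptional over $X$ or is a component of $G$. Thus $\mult_E\Delta\in\{1\}\cup\Lim^1I$, and the pair on $F$ satisfies (1).

\medskip

\noindent Step 4. We prove (2). Here $\bar I=I$ and $\mult_E\Delta=1$.

\medskip

If $\dim Z>0$, apply Lemma \ref{lem: basic}(3) to the pair on $F$. Suppose that $Z$ is a point, so that $X'$ has rank one. Let $S$ be a component of $\lfloor B\rfloor$, and let $D$ be a component of $G\neq0$. They are distinct because $B+G$ is a boundary, and both lie in $\lfloor\Theta\rfloor$.

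As $X$ has rank one, there is a non-constant rational function $u$ whose divisor on $X$ is supported on $S\cup D$. Its divisor on $Y$ is supported on $\lfloor\Delta\rfloor$. The map $Y\dashrightarrow X'$ extracts no divisor, so the zeros and the poles of $u$ on $X'$ lie in $\lfloor\Delta_{X'}\rfloor$. Hence $\lfloor\Delta_{X'}\rfloor$ has at least two components, and Lemma \ref{lem: pencil} applies.

\medskip

\noindent Step 5. We prove (3).

\medskip

If $\mult_E\Delta\in\Lim^1I$, the pair on $F$ works. So assume that $\mult_E\Delta=1\notin\Lim^1I$. If $\dim Z>0$, then Lemma \ref{lem: basic}(3) gives a big $(\bar I,c)$-pair of rank one and of dimension at most $n-1$ which is not g-klt. Proposition \ref{prop: cone}, with all $m_Q=1$ and $l_Q=0$, turns it into a flexible big $(\bar I,c)$-pair of dimension at most $n$.

Suppose that $Z$ is a point. We show that $(X',\Delta_{X'}+c\Mm)$ is flexible. By \eqref{eq: R}, $R'_{X'}=0$, so this pair has the same log discrepancies as $(X,B+G+c\Mm)$. Assume that the latter is not flexible. The divisor $E$ is one of its lc places, whereas
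\[
a(E,B+c\Mm)\geq a(E,B+c_i\Mm)=\mult_ER>0.
\]
Hence $\mult_EG>0$. If $E$ were exceptional over $X$, we could extract it by Lemma \ref{lem: MMP}(3). The strict transform of $G$ would then be ample over $X$, so it would meet $E$. This contradicts Lemma \ref{lem: not flexible}(1).

So $E$ is a component of $G$, with coefficient $1$ in $B+G$. Its coefficient $g$ in $G$ is at least $\delta$, by \eqref{eq: delta}. If $n=1$, then \eqref{eq: G} gives $\delta\leq\deg G\leq2(c_i-c)/c$. If $n\geq2$, then Lemma \ref{lem: not flexible}(2) gives $B+G=E$. Thus $G=gE$ and
\[
-(K_X+E)\equiv c\Mm_X\equiv\frac{cg}{c_i-c}E,
\]
so that $c\delta/(c_i-c)\leq q(n)$ by the same lemma. Both inequalities fail for $i\gg0$.
\end{proof}

We turn to the construction of accumulating sequences. Call an $(I,c)$-pair $(X,B+c\Mm)$ \emph{conical} if it has exactly one lc place $S$, this is an ample $\Qq$-Cartier divisor on $X$, and $\Mm_X\sim pS$ for some $p\in\Nn$. For such a pair and $0<\epsilon\ll1$,
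\begin{equation}\label{eq: conical}
\big(X,B-\epsilon S+(c+\epsilon/p)\Mm\big)\ \text{ is g-klt and numerically trivial}.
\end{equation}

\begin{lemma}\label{lem: accumulate}
Let $(X,B+c\Mm)$ be a flexible $(I,c)$-pair of dimension at most $n$. If it is big, then $c\in\Lim^1\PET_n(I)$. If it is conical, then $c\in\Lim^1\PET_n^{\nef}(I)$.
\end{lemma}
\begin{proof}
Take $Y$, $S$ and $E_r$ as in Lemma \ref{lem: flexible}. Let $g\colon Y_r\to Y$ be a higher log resolution on which $E_r$ is a divisor, and put
\[
c_r=\pet(Y_r,\Delta_{Y_r}-E_r;g^*M).
\]
Note that $\Delta_{Y_r}-E_r\in I$. We have
\[
K_{Y_r}+\Delta_{Y_r}-E_r+cg^*M\equiv\Delta_{Y_r}-B_{Y_r}-E_r.
\]
The right side is exceptional over $X$, and its coefficient along $E_r$ is $a(E_r)-1<0$. So it is not pseudo-effective, and $c_r>c$.

Since $K_{Y_r}+\Delta_{Y_r}\geq g^*(K_Y+\Delta_Y)$ and $g^*S\geq rE_r$, we also have
\[
c_r\leq\pet(Y,\Delta_Y-\tfrac1rS;M).
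\]
The right side tends to $c$. In the big case this is continuity. In the conical case it follows from \eqref{eq: conical} and Lemma \ref{lem: basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: DCC}]
Every element of $\PET_n(\bar I)$ is the threshold of a log smooth pair. By continuity, it lies in the closure of $\PET_n(I)$. Clearly $0\in\PET_n(I)$.

Let $c>0$ be an accumulation point of $\PET_n(I)$. By Lemma \ref{lem: basic}, there is a sequence as in Proposition \ref{prop: limit}, of some fixed dimension at most $n$. Part (3) of that proposition gives a pair as in (2). In particular $c\in\PET_n(\bar I)$, which proves (1).

Conversely, take a pair as in (2). By (1), it suffices to show that $c\in\Lim^1\PET_n(\bar I)$. In case (b) this is Lemma \ref{lem: accumulate}. In case (a), let $D$ be a component with coefficient $b\in\Lim^1I$. As $I$ is DCC, there are $\epsilon_j>0$ tending to $0$ with $b-\epsilon_j\in I$. The numbers $\pet(Y,\Delta_Y-\epsilon_jD;M)$ lie in $\PET_n(\bar I)$ and tend to $c$. They are larger than $c$ by Lemma \ref{lem: basic}(1).
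\end{proof}

\begin{proposition}\label{prop: P}
If $\Lim^1I\subseteq\{1\}$, then $\Lim^1P_0(I)=\{0\}$ and $\Lim^1P_d(I)=P_{d-1}(I)$ for all $d\geq1$.
\end{proposition}
\begin{proof}
The set $P_d(I)\subseteq\PET_{d+1}(I)$ is ACC, so the inclusions ``$\subseteq$'' follow from Proposition \ref{prop: limit}(2). Since $1/m\in P_0(I)$ for all $m\in\Nn$, the number $0$ is an accumulation point of every $P_d(I)$.

Let $0<c\in P_{d-1}(I)$. Take a big $(I,c)$-pair of dimension at most $d$ with a component $S$ of $\lfloor B\rfloor$. On a log resolution put $c_r=\pet(Y,\Delta_Y-\frac1rS;M)$. Then $c_r>c$ and $c_r\to c$. By Lemma \ref{lem: basic}, there is a big $(I\cup\{1-\frac1r\},c_r)$-pair of rank one and of dimension at most $d$.

Apply Proposition \ref{prop: cone} to this pair. Use $(m_Q,f_Q,l_Q)=(1,b,0)$ for a coefficient $b\in I$, and $(r,0,0)$ for the remaining coefficients. We get a big $(I,c_r)$-pair of dimension at most $d+1$ which is not g-klt. So $c_r\in P_d(I)$ by Lemma \ref{lem: basic}(3).
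\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The set $I$ is closed and DCC. The inclusions $\PET_d(I)\subseteq P_d(I)\subseteq\PET_{d+1}(I)$ follow from Lemma \ref{lem: basic} and Proposition \ref{prop: cone}. By Proposition \ref{prop: limit}(1) and Lemma \ref{lem: basic},
\[
\Lim^1\PET_n(I)\subseteq P_{n-1}(I),
\]
and both sides contain $0$. If $I$ is infinite, then $1\in\Lim^1I$, and equality holds by Theorem \ref{thm: DCC}(2).

In general, let $c\in P_{n-1}(I)\setminus\Lim^1\PET_n(I)$, and take a pair as in the definition of $P_{n-1}(I)$. It is not flexible, by Lemma \ref{lem: accumulate}. If it has dimension one, then $c\in P_0(I)$. Otherwise Lemma \ref{lem: not flexible}(2), with $D=\Mm_X$, shows that $c$ is rational with numerator bounded in terms of $n$. So these numbers $c$ have no positive accumulation point.

Let $n\geq2$. It follows that $\Lim^2\PET_n(I)$ and $\Lim^1P_{n-1}(I)=P_{n-2}(I)$ have the same positive elements. Both sets are closed and contain every $1/m$, so they are equal. The case of larger $k$ follows by repeated use of Proposition \ref{prop: P}.
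\end{proof}

\subsection{A comparison with $K_d(I)$}

\begin{proof}[Proof of Theorem \ref{thm: comparison}(1)]
Step 1. We show that for $0<c\in K_d(I)$ there is a conical $(I,c)$-pair of dimension at most $d+1$.

\medskip

If $d=0$ and $c=\frac{1-f}{m}$, take $\Pp^1$ with two boundary points of coefficients $1$ and $f$, and $\Mm$ of degree $m$.

If $d\geq1$, take a g-klt pair $(V,B_V+c\Mm)$ as in the definition of $K_d(I)$. Fix expressions \eqref{eq: coefficients} as in that definition, and define $L$ as in Proposition \ref{prop: cone}. Replace $V$ by a small $\Qq$-factorialization. Then $L$ is pseudo-effective and $L\not\equiv0$. Run an MMP for
\[
K_V+\sum_Q\frac{m_Q-1+f_Q}{m_Q}Q\equiv-cL.
\]
It is crepant for our pair, and it ends with a Mori fibre space on which $L$ is relatively ample. If the base is not a point, restrict all the data to a general fibre and repeat. Eventually $V$ has rank one and $L$ is ample. Since $I=I_+$, Proposition \ref{prop: cone}(2) gives the required pair.

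\medskip

\noindent Step 2. We show that $\Lim^1K_{d+1}(I)=K_d(I)$.

\medskip

One inclusion is Theorem \ref{thm: HL}. For the other, $0$ is a limit of elements of $K_0(I)$. Let $0<c\in K_d(I)$, and take $\epsilon=1/r$ in \eqref{eq: conical}. The coefficient $1-1/r$ has the form \eqref{eq: coefficients}. Hence $c+\frac1{pr}\in N_{d+1}(I)=K_{d+1}(I)$ for $r\gg0$.

\medskip

\noindent Step 3. We conclude.

\medskip

Applying Lemma \ref{lem: MFS} and taking a general fibre, we get $\PET_n^{\nef}(I)\subseteq N_n(I)$. So $\Lim^1\PET_n^{\nef}(I)\subseteq K_{n-1}(I)$, and both sides contain $0$.

Let $0<c\in K_{n-1}(I)$, and take the conical pair of Step 1. If $I$ is infinite, we may let $1-\epsilon$ run through $I$ in \eqref{eq: conical}, and we get $c\in\Lim^1\PET_n^{\nef}(I)$. For any $I$, the same conclusion holds by Lemma \ref{lem: accumulate} if the pair is flexible. If it is not flexible, then either it has dimension one and $c\in P_0(I)$, or $c$ is rational with bounded numerator by Lemma \ref{lem: not flexible}(2).

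Thus $K_{n-1}(I)\setminus\Lim^1\PET_n^{\nef}(I)$ has no positive accumulation point. As in the proof of Theorem \ref{thm: main}, Step 2 gives the equality for $2\leq k\leq n$. Finally,
\[
P_d(I)=\Lim^2\PET_{d+2}(I)\subseteq\Lim^2\PET^{\nef}_{d+2}(I)=K_d(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: comparison}(2)]
Put $m=d+2$, and choose an irrational number $\alpha$ with $\frac12<\alpha<\frac12+\frac1{2m}$. Then $I=\{0,\alpha,1\}$ satisfies $I=I_+$. Put
\[
c=m+1-2m\alpha\in(0,1).
\]
We have $\alpha+\alpha+\frac{m-1+c}{m}=2$. Three points of $\Pp^1$ with these coefficients, together with $\Mm=0$, show that $c\in K_1(I)\subseteq K_d(I)$.

Suppose that $c\in P_d(I)$. Take a big $(I,c)$-pair $(X,B+c\Mm)$ of rank one with $\dim X\leq d+1$. Write $B=B'+\alpha B''$ with $B'$ and $B''$ reduced. Then
\[
\big(K_X+B'+(m+1)\Mm_X\big)+\alpha\big(B''-2m\Mm_X\big)\equiv0.
\]
Both brackets have rational intersection numbers with curves, and $\alpha$ is irrational. Hence $K_X+B'+(m+1)\Mm_X\equiv0$. On a log resolution we get
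\[
\pet(Y,0;M)\geq m+1=d+3>\dim Y+1,
\]
which contradicts Lemma \ref{lem: top}. So $c\notin P_d(I)$. By Theorem \ref{thm: main}, $c\notin\Lim^k\PET_{d+k}(I)$ for every $k\geq1$.
\end{proof}

\subsection{An application to the largest accumulation point}

\begin{proof}[Proof of Corollary \ref{cor: bound}]
Put $J=I\cup\{1-\frac1r\mid r\in\Nn\}$. For each $\eta>0$ the set $J\cap[0,1-\eta]$ is finite, and hence so is $J_+\cap[0,1-\eta]$. By Lemma \ref{lem: top}, $\PET_{d+1}(J)$ has no accumulation point larger than $d+1$. As $J$ is infinite, Theorem \ref{thm: main} gives
\[
P_d(I)\subseteq P_d(J)=\Lim^1\PET_{d+1}(J)\subseteq[0,d+1].
\]
Taking $X=\Pp^{d+1}$, with $B$ and $\Mm$ hyperplanes, shows that $d+1\in P_d(I)$. By Theorem \ref{thm: main}, the bound holds, and it is attained if $k\geq2$ or $I$ is infinite.

If $I$ is finite, then $\PET_n(I)\cap(n,\infty)$ is finite by Lemma \ref{lem: top}. Since $\PET_n(I)$ is ACC, it follows that $n\notin\Lim^1\PET_n(I)$.
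\end{proof}

\begin{remark}
The case $n=k=2$ with reduced boundary can be seen directly. Let $a,b\geq2$, and let $Y\to\Pp^2$ be a toric resolution which extracts the monomial divisors with weights $(a,1)$ and $(1,b)$ at the intersection of two coordinate lines. Let $\Delta$ be the sum of these two lines and of all the other exceptional divisors. Let $M$ be the pullback of a line. Then
\[
\begin{split}
\pet(Y,\Delta;M)&=1+\min\{x+y\mid x,y\geq0,\ ax+y\geq1,\ x+by\geq1\}\\
&=1+\frac{a+b-2}{ab-1}.
\end{split}
\]
Letting $b\to\infty$ and then $a\to\infty$ gives $1\in\Lim^2\PET_2(\{0,1\})$.
\end{remark}

\begin{remark}
The assumption $\Lim^1I\subseteq\{1\}$ is needed for the drop in dimension, as observed in \cite{Li18}. If $b<1$ is an accumulation point of $I$, then hyperplanes in $\Pp^n$ give $n+1-b\in\Lim^1\PET_n(I)$. For such sets we have determined the closure and the first accumulation set, but not the higher ones. The example in Theorem \ref{thm: comparison}(2) uses an irrational coefficient, and we do not know whether $P_d(\{0,1\})=K_d(\{0,1\})$ for all $d$.
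\end{remark}

\end{document}
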